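# How the order varies in $\mathcal S$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the functions that occur as the order of growth along a holomorphic family of entire functions with finitely many singular values. On relatively compact sets of parameters they are exactly the functions $\rho$ with $1/\rho=1+\inf\operatorname{Re}g$, where $g$ runs over a collection of holomorphic functions bounded by $1$. For families over a disk, three singular values suffice.

## 1. Introduction

The singular set $S(f)$ of a transcendental entire function $f$ is the smallest closed set over whose complement $f$ is a covering map. The Eremenko–Lyubich class $\mathcal B$ consists of the functions with $S(f)$ bounded, and the Speiser class $\mathcal S$ of those with $S(f)$ finite. We write $\mathcal S_n$ when $S(f)$ has $n$ points. With $M(r,f)=\max_{|z|=r}|f(z)|$, the order $\rho(f)$ and the lower order $\underline\rho(f)$ are the upper and lower limits of
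$$\frac{\log\log M(r,f)}{\log r}\qquad(r\to\infty).$$

For $f\in\mathcal S_n$, the entire functions $\psi\circ f\circ\phi^{-1}$ with $\psi,\phi$ quasiconformal form a complex manifold, the parameter space of $f$ [9]. Modulo affine maps it has dimension $n-2$, and the singular values give local coordinates. Epstein's order conjecture asserted that $\rho$ is constant on each parameter space [8]. Bishop disproved it with an example in $\mathcal S_3$ [4]. This leaves the question behind the conjecture: how does the order depend on the singular values?

A *holomorphic family* over a connected complex manifold $\Lambda$ is a family of entire functions
$$f_\lambda=\psi_\lambda\circ f\circ\phi_\lambda^{-1},$$
where $f$ is entire, $\psi_\lambda,\phi_\lambda$ are quasiconformal, and $\psi_\lambda(z),\phi_\lambda(z)$ are holomorphic in $\lambda$ for each $z$. Call $\rho:\Lambda\to[\frac12,\infty]$ *admissible* if
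$$\frac1{\rho(\lambda)}=1+\inf_{g\in\mathcal G}\operatorname{Re}g(\lambda)\tag{1.1}$$
for a nonempty collection $\mathcal G$ of holomorphic functions on $\Lambda$ with $|g|\le1$.

**Theorem 1.1.** *For every holomorphic family in $\mathcal B$, the function $\lambda\mapsto\rho(f_\lambda)$ is admissible. Conversely, let $\rho$ be admissible on a Stein manifold $\Lambda$, and let $\Lambda'$ be a relatively compact domain in $\Lambda$. Then there is a holomorphic family in $\mathcal S$ over $\Lambda'$ with*
$$\rho(f_\lambda)=\rho(\lambda)\qquad\text{for all }\lambda\in\Lambda'.$$
*If $\Lambda$ is a disk, the family can be taken in $\mathcal S_3$.*

The lower order can be prescribed at the same time. If the members of $\mathcal G$ are bounded by a constant less than $1$, our family also satisfies $1/\underline\rho(f_\lambda)=1+\sup_{\mathcal G}\operatorname{Re}g(\lambda)$.

The second theorem describes the order locally on the parameter spaces themselves, for each number of singular values.

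**Theorem 1.2.** *Let $n\ge3$, and let $u$ be a real function near $0\in\mathbb C^{n-2}$ with $0<u(0)<2$. The following are equivalent.*

1. *Near $0$, $u$ is the infimum of a uniformly bounded collection of pluriharmonic functions.*
2. *Near $0$, $u(\lambda)=1/\rho(f_\lambda)$ for a holomorphic family in $\mathcal S_n$ with singular values $0,1,a_1(\lambda),\dots,a_{n-2}(\lambda)$, where $(a_1,\dots,a_{n-2})$ is locally biholomorphic.*

Here are three examples.

- Every $C^2$ strictly plurisuperharmonic function with values in $(0,2)$ is locally a reciprocal order. Indeed, it is locally the infimum of the pluriharmonic parts of its second order Taylor polynomials.
- Let $X\subset\mathbb D$ be nonempty and compact with connected complement, such as a Cantor set or a copy of the Mandelbrot set. Take all $g$ with $|g|\le\frac12$ on $\mathbb D$ and $\operatorname{Re}g\ge0$ on $X$. By Runge's theorem, the resulting family in $\mathcal S_3$ has order $1$ on $X$ and larger order elsewhere.
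- With $\mathcal G=\{0,\lambda/2\}$, the order equals the lower order only when $\operatorname{Re}\lambda=0$. So regular growth is not a quasiconformal invariant in $\mathcal S_3$.

The converse in Theorem 1.1 concerns relatively compact sets. We do not decide which admissible functions occur on the whole of a parameter space.

Künzi showed that the order of a meromorphic function with finitely many singular values can depend on those values [12]; see also [1]. Epstein and Rempe [8] found entire examples in $\mathcal B$, and showed that the order is constant in $\mathcal S_2$ and in the presence of their area property. For general analytic families of entire functions, Lelong proved that the upper regularization of $-1/\rho$ is plurisubharmonic; see [14].

The use of harmonic functions to control dimension under a holomorphic motion comes from Astala [2]. Fuhrer, Ransford and Younsi [10] characterized the variation of Minkowski and packing dimension by infima of harmonic functions, and (1.1) is an analogue of their description. Our construction borrows two ideas. One is Bishop's folding along binary trees [4, 5]. The other, from the theory of composite materials, is that laminates can model general analytic effective conductivities [6, 15].

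We write $\mathbb D$ for the unit disk and $\mathbb H$ for the upper half-plane. "Coefficient" means Beltrami coefficient, and $a\simeq b$ means that $a/b$ is bounded above and below. Standard facts on quasiconformal maps can be found in [3, 13].

## 2. The basic idea

Start with $e^z$ and change the conformal structure of the left half-plane, where the function is small. Use the coordinate $\zeta=\xi+i\eta=\log z$, and put
$$\mathcal H(g)=\frac{1-g}{1+g}.$$
A coefficient $\mu$ that depends only on $\eta$ has the solution
$$\xi+i\eta\longmapsto \xi+i\int_0^\eta\mathcal H(\mu(s))\,ds.\tag{2.1}$$
Let $\mu$ be $2\pi$-periodic, equal to $0$ for $|\eta|<\pi/2$ and to a constant $g$ for $\pi/2<\eta<3\pi/2$. Multiplying (2.1) by $1+g$ gives the solution that commutes with translation by $2\pi i$. On the real axis it is
$$\xi\longmapsto(1+g)\xi.\tag{2.2}$$
Thus order $1$ becomes order $1/(1+\operatorname{Re}g)$. Using different members of $\mathcal G$ on longer and longer annuli produces the infimum in (1.1).

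In $\mathcal S$ we cannot choose the coefficient freely: it is pulled back by $f$, and there are only finitely many parameters. We therefore fill the left half-plane with small copies of a few standard pieces, called *beads*. A fine periodic arrangement of beads acts like a constant coefficient that depends holomorphically on the singular values. We cannot compute this dependence, but we can make it invertible and use the constant itself as the parameter $w$.

Rotating an arrangement rotates the constant. By (2.1), stacking arrangements in horizontal layers averages the values of $\mathcal H$. By Herglotz's formula, these two operations generate every holomorphic self-map of the disk that fixes $0$.

To get exact equalities, all copies of a bead must respond in the same way, although $f$ oscillates faster and faster around them. So each bead carries one fixed infinite pattern of folds, which is cut off at a depth tending to infinity with $|z|$.

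## 3. The order is admissible

**Lemma 3.1.** *Suppose $F$ is quasiregular, $\psi,\phi$ are quasiconformal, and $f=\psi\circ F\circ\phi^{-1}$ is transcendental entire. As $z\to\infty$ along any curve, the lower and upper limits of*
$$\frac{\log|\phi(z)|}{\log\log M(|z|,F)}$$
*are $1/\rho(f)$ and $1/\underline\rho(f)$.*

*Proof.* Let $R^-(r)$ and $R^+(r)$ be the minimum and maximum of $|\phi|$ on $|z|=r$. They are continuous, tend to infinity, and have bounded ratio for large $r$. Hölder continuity at infinity gives $\log\log|\psi(z)|=\log\log|z|+O(1)$. Hence
$$\log\log M(R^-,f)-O(1)\le\log\log M(r,F)\le\log\log M(R^+,f)+O(1),$$
and the claim follows. ∎

**Proposition 3.2.** *For every holomorphic family in $\mathcal B$ there is a compact collection $\mathcal G$ of holomorphic functions bounded by $1$ such that*
$$1/\rho(f_\lambda)=1+\min_{\mathcal G}\operatorname{Re}g(\lambda),\qquad 1/\underline\rho(f_\lambda)=1+\max_{\mathcal G}\operatorname{Re}g(\lambda).$$

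*Proof.* We use Grunsky's inequality (see [7]): if $q$ is univalent in $\mathbb D$ with $q(0)=0$ and $q'(0)=1$, then
$$\Big|\log\frac{q(z)}z+\log(1-|z|^2)\Big|\le d,\qquad d=\log\frac{1+|z|}{1-|z|}.$$
In particular $|\log(q(z)/z)-d|\le d+O(1)$.

We may assume that $\phi_\lambda$ fixes $0$ and $1$. Let $\Phi_\lambda$ be its lift under $\exp$ with $\Phi_\lambda(0)=0$. This lift is holomorphic in $\lambda$. By the $\lambda$-lemma, the dilatation is locally bounded in $\lambda$. Since $\Phi_\lambda$ commutes with translation by $2\pi i$, compactness gives $|\Phi_\lambda(\zeta)|\le C(1+|\zeta|)$, locally uniformly in $\lambda$.

As $S(f)$ is bounded, there is a curve $\gamma$ with $f(\gamma(t))=e^t$ for large $t$. Fix $\lambda$. Then $\phi_\lambda(\gamma(t))=T(s(t))$ for large $t$, where $T$ is a univalent branch of $f_\lambda^{-1}\circ\exp$ on a right half-plane and $s(t)$ is a branch of $\log\psi_\lambda(e^t)$. We have $\operatorname{Re}s(t)\simeq|s(t)|\simeq t$. So the hyperbolic distance from $s(t)$ to a fixed point of the half-plane is $\log t+O(1)$. Transfer $T$ to the disk, normalize it, and apply Grunsky's inequality. This gives
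$$|\Phi_\lambda(\log\gamma(t))-\log t|\le\log t+O(1).\tag{3.1}$$

Now put
$$W_t(\lambda)=\frac{\Phi_\lambda(\log\gamma(t))}{\log\log M(|\gamma(t)|,f)}.$$
The denominator is at least $\log t$. The disk $|W-1|\le1$ is convex and contains $0$, so (3.1) gives $|W_t(\lambda)-1|\le1+o(1)$. Also, (3.1) for the constant family $f$ gives $|\log\gamma(t)|=O(\log t)$, so the functions $W_t$ are locally uniformly bounded. Let $\mathcal G$ be the set of limits of $W_t-1$ as $t\to\infty$, and apply Lemma 3.1. ∎

## 4. Folding along a chain

Let $\Delta$ be the closed ellipse $\{\cos2\pi u:|\operatorname{Im}u|\le3\}$, and let
$$\tfrac12=v_0>v_1>\dots>v_m>0.$$
Suppose $c_1,c_2,\dots$ are real numbers of alternating sign, with moduli in $\{1,v_1,\dots,v_m\}$. Take copies $\Delta_0,\Delta_1,\dots$ of $\Delta$. Cut $\Delta_{i-1}$ and $\Delta_i$ along the real axis from $c_i$ outward to the boundary, and glue them crosswise. We call the resulting bordered Riemann surface $E$ a *chain*. It is homeomorphic to a closed half-plane, and its projection $p:E\to\Delta$ has simple branch points over the $c_i$.

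The set $p^{-1}([-1,1])$ is a tree, and its complement covers $\Delta\setminus[-1,1]$. Since $E$ has one boundary curve, this complement has a conformal coordinate $u=x+iy$ with
$$x\in\mathbb R,\qquad0<y\le3,\qquad p=\cos2\pi u.$$
It is unique up to integer translations. We regard the tree as the set $y=0$. Chains indexed by $\mathbb Z$ are treated in the same way, with one such coordinate on each side.

We use the following standard extension principle. If a homeomorphism between two $M$-chord-arc Jordan curves multiplies arclength by a factor between $c$ and $Mc$, then it extends to a $K(M)$-quasiconformal map between their interiors.

**The infinite folding.** A *tent* is a right isosceles triangle in $\overline{\mathbb H}$ whose hypotenuse, the *base*, is a real interval with integer endpoints. Its other two sides form the *roof*.

For each dyadic interval $I$ with $|I|\le1$ we define a *pocket* $U_I$, whose top is $\sigma_I=I\times\{2-|I|\}$. We also define a map $\Psi$ of $U_I$ onto a tent, which sends $\sigma_I$ onto the roof at constant speed.

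If $I=[k,k+1]$, let $U_I=I\times[0,1]$. Its vertical sides are *slits of weight $1$*. Map $U_I$ quasiconformally onto the tent over $[k-1,k+2]$, in the same way for all $k$. We require $\Psi$ to be the identity on $I$ and on $[k+\frac18,k+\frac78]\times[0,\frac18]$, and linear on each slit.

Next let $I$ have left and right halves $I'$ and $I''$. Cut the rectangle $I\times[2-|I|,2-|I|/2]$ along the segment from its lower left corner to the midpoint of its top. This segment and the two vertical sides are *slits of weight $1/|I|$*.

- The triangle so obtained is $U_{I'}$. Map it onto a tent with base of length $2/|I|$, sending each of its two slits linearly onto half of the base.
- The union of the trapezoid and $U_I$ is $U_{I''}$. Lengthen the base of the tent of $U_I$ by $1/|I|$ at each end. Map the trapezoid onto the region between the two roofs, sending its slits linearly onto the added intervals.

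By induction, the base belonging to $I$ has length between $1/|I|$ and $3/|I|$. So the extension principle makes all these maps uniformly quasiconformal.

From either side, a slit is mapped linearly onto an interval with integer endpoints whose length is the weight. Hence
$$p_*=\cos2\pi\Psi$$
is continuous across the slits. It equals $p$ on the tree. Thus $p_*$ is quasiregular on $\{y<2\}\subset E$, with an absolute bound on its dilatation. Moreover
$$p_*=p\quad\text{wherever }|p|\le\tfrac12.\tag{4.1}$$

**Cutting off the folding.** Let $e:E\to\mathbb C$ be a proper $K$-quasiconformal embedding, and let $\Omega=\mathbb C\setminus e(\{y\le2\})$. Let $\tau:\Omega\to\mathbb H$ be a $K$-quasiconformal homeomorphism fixing $\infty$, with $\tau\circ e$ conformal for $2<y<3$. Put
$$h(x)=\tau(e(x+2i)).$$
By reflection, $\tau\circ e$ extends univalently to $1<y<3$. Koebe's theorem therefore gives, with absolute constants,
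$$h'(x')\simeq h'(x)\quad(|x'-x|\le1),\qquad \operatorname{Im}\tau(e(x+iy))\simeq(y-2)h'(x)\quad(2<y\le\tfrac52).\tag{4.2}$$

**Lemma 4.1.** *There is an absolute constant $A$ with the following property. If $h'\ge4A^2$ everywhere, then there is an $AK$-quasiregular map $F:\mathbb C\to\mathbb C$ such that:*

*(a) Outside the layer $Z=e(\{|y-2|\le Ah'(x)^{-1/2}\})$, we have $F=p_*\circ e^{-1}$ on $e(\{y<2\})$, while $F=\cos2\pi\tau$ and $|F|>1$ on $\Omega$.*

*(b) $\log|F(e(x+iy))|\le Ah'(x)$ for $y\le\frac52$.*

*(c) $F$ is a covering map over the complement of $\{\pm1,\pm v_1,\dots,\pm v_m\}$.*

*Proof.* Let $A_0$ be a large constant, and let $d_k$ be the largest integer with $A_04^{d_k}\le\min_{[k,k+1]}h'$. It is positive if $A$ is large. By (4.2), $|d_k-d_{k+1}|$ is bounded independently of $A_0$.

Divide each $[k,k+1]$ into intervals $I$ of length $2^{-d_k}$. Then $|h(I)|\simeq A_0/|I|$. Keep the map $\Psi$ on the pockets of these intervals. Translate each tent by an integer so that its base $[a_I,b_I]$ is centered in $h(I)$, up to an error of $1$. It remains to define $\Psi$ on $\Omega$ and on the squares $R_I=I\times[2-|I|,2]$.

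Let $J$ be the right neighbor of $I$, and $q$ their common endpoint. Put $Y(h(q))=|h(I)|+|h(J)|$ and interpolate linearly. The function $Y$ is uniformly Lipschitz. On $\overline\Omega$ put $\Psi=\chi\circ\tau$, where
$$\chi(a+ib)=a+i\max\big(b,\,Y(a)+b/2\big).$$
The map $\chi$ is a uniformly bi-Lipschitz map of $\mathbb H$ onto the region above the graph of $Y$.

Now consider the line $x=q$. Suppose $|I|\ge|J|$; the other case is symmetric. We treat three parts of the line.

- Between heights $2-|I|$ and $2-|J|$, it consists of slits bounding pockets on its right. Their total weight $l$ is less than $1/|J|$. As part of $\partial R_I$, map these slits linearly and in order onto intervals filling $[b_I,b_I+l]$, with lengths equal to their weights.
- Between heights $2-|J|$ and $2-|J|/2$ we make a new slit. Let $c$ be the midpoint of $[b_I+l,a_J]$. Map the slit linearly onto $[b_I+l,c]$ from the left and onto $[c,a_J]$ from the right, with its upper end going to $c$. The two values at any point add up to an integer, so they give the same value of $\cos2\pi\Psi$.
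- Map the rest, up to height $2$, linearly onto the segment from $c$ to $h(q)+iY(h(q))$.

Now $\Psi$ maps $\partial R_I$ onto a polygon. It is bounded below by a roof and two real intervals, above by a segment of the graph of $Y$, and laterally by two segments.

Fix $A_0$ so that the bases and $l$ are shorter than one hundredth of the adjacent lengths $|h(I)|$ and $|h(J)|$. Then $c$ and $h(q)$ lie between the two tents, at distance $\simeq|h(I)|$ from both. The graph of $Y$ passes at a comparable height above the tents. So the polygons are uniformly chord-arc. On $\partial R_I$, the map $\Psi$ multiplies arclength by a factor $\simeq|I|^{-2}$. Extend $\Psi$ to $R_I$ by the extension principle.

Viewed in the plane, $\Psi$ is a homeomorphism from the complement of the tree and the slits onto $\mathbb H$. The map $F=\cos2\pi\Psi$ is continuous everywhere. It is quasiregular because the arcs along which we glued are removable.

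The squares $R_I$ have height $\simeq h'^{-1/2}$, and $\chi$ is the identity above height $2Y\simeq h'^{1/2}$. Together with Koebe's theorem this gives (a) and (b).

For (c), note first that $F$ is a covering over $\mathbb C\setminus[-1,1]$. Let $V$ be a component of $(-1,1)\setminus\{\pm v_j\}$. Each component of $F^{-1}(V\cup(\mathbb C\setminus\mathbb R))$ consists of one lift of $V$ and the two regions adjacent to it. Under $\Psi$, these regions are vertical half-strips of width $\frac12$, and $F$ maps them homeomorphically onto the upper and lower half-planes. So every point of $V$ is evenly covered. ∎

## 5. Periodic arrangements

**Lemma 5.1.** *Suppose $K$-quasiconformal maps $\phi_n,\tilde\phi_n$ of the plane converge locally uniformly to quasiconformal maps $\phi,\tilde\phi$. If the difference of their coefficients tends to $0$ in measure on a bounded open set $U$, then $\phi$ and $\tilde\phi$ have the same coefficient almost everywhere on $U$.*

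*Proof.* The maps $\phi_n$ send subsets of $U$ of small area to sets of uniformly small area. So the coefficient of $\tilde\phi_n\circ\phi_n^{-1}$ tends to $0$ in measure on compact subsets of $\phi(U)$. By the Bers–Bojarski convergence theorem [13, Chapter IV], the limit map is conformal there. ∎

Let $\mu$ be a coefficient invariant under a lattice, and let $\phi$ be a solution with $\phi(0)=0$. Then $\phi$ conjugates the lattice translations to translations. So $\phi-L$ is periodic for some real-linear map $L$, which we normalize by $L(1)=1$. The bound on $|\phi-L|$ depends only on the lattice and the dilatation. In particular, $\epsilon\phi(z/\epsilon)\to L(z)$ uniformly as $\epsilon\to0$.

Let $[\mu]$ be the coefficient of $L$. It depends holomorphically on $\mu$. For the lattice $\mathbb Z+i\mathbb Z$ we have
$$\phi(i)=i\mathcal H([\mu]).\tag{5.1}$$
For this lattice and a given bound on the dilatation, Lemma 5.1 and compactness show that $[\mu]$ is uniformly continuous in the $L^1$ norm on the unit square.

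**The deformation.** For $t\in\mathbb D^m$, let $\psi_t$ be the quasiconformal map that is the identity for $|z|\ge v_0$, is linear for $|z|\le v_m$, and is a constant multiple of $z|z|^{\mathcal H(t_j)-1}$ for $v_j\le|z|\le v_{j-1}$. On this annulus its coefficient is $-t_jz/\bar z$. The map $\psi_t$ is odd and holomorphic in $t$, and
$$\frac{\psi_t(v_j)}{\psi_t(v_{j-1})}=\Big(\frac{v_j}{v_{j-1}}\Big)^{\mathcal H(t_j)}.\tag{5.2}$$

**Beads.** A stretch of a chain with all $|c_i|=1$, beginning and ending over $1$, is a *neck*. It is a rectangle $[0,\ell]\times[-3,3]$ with $\ell$ an integer and $p=\cos2\pi u$.

A *bead* of type $j$ is a chain indexed by $\mathbb Z$ with five parts. In the middle is the *body*
$$\{z:\tfrac12\le\operatorname{Re}z\le N+\tfrac12,\ v_j\cos2\pi z\in\Delta\},\qquad p=v_j\cos2\pi z.$$
At each end of the body is a *cap*, which is one sheet cut from $-v_j$ and from $1$. Beyond each cap is a half-infinite neck.

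We define an embedding $e_j$ of the bead in the plane. On the body it is the identity. The right neck $[0,\infty)\times[-3,3]$ is mapped by
$$x+iy\longmapsto N+\tfrac52+e^{-x}(-1+iy)$$
onto a triangle, which we call a *cone*, with *tip* $N+\frac52$. The right cap is mapped onto the trapezoid between the body and the cone by a piecewise smooth quasiconformal map with matching boundary values. Up to translation, this map is chosen independently of $N$. The left end is treated symmetrically.

Let $B_j$ be the closure of the image. On $B_j$ we take the coefficient of $\psi_t\circ p_*\circ e_j^{-1}$ where $y<2$, and that of $e_j^{-1}$ where $y>2$.

An *arrangement* is a nonempty doubly periodic collection of disjoint similar copies of $B_1,\dots,B_m$, with finitely many copies per period. Its coefficient $\nu_t$ is the transported coefficient on each copy, and is $0$ elsewhere. The function $[\nu_t]$ is holomorphic in $t$.

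**Lemma 5.2.** *Given $m\ge1$ and $s<1$, we can choose the $v_j$, the beads, and arrangements $\nu^1,\dots,\nu^m$ with the following property. There is an injective holomorphic map $w\mapsto t(w)$ from $P=s\mathbb D^m$ into a compact subset of $\mathbb D^m$ such that*
$$[\nu^j_{t(w)}]=w_j\qquad(j=1,\dots,m).$$

*Proof.* Fix $s<s'<s''<1$ and let $t\in s''\mathbb D^m$. On the body of $B_j$, the dilatation is bounded in terms of $s''$ alone. Where $v_j<|p|<v_{j-1}$, (4.1) shows that the coefficient is
$$-t_j\,\frac{\overline{p'/p}}{p'/p},\qquad\text{with }\ p'/p=-2\pi\tan2\pi z.$$
This tends to $t_j$ exponentially as $|\operatorname{Im}z|$ grows. So over one period of the body, the $L^1$ distance of the coefficient from $t_j$ is $O(\log(1/v_{j-1}))$. The area of a period is $\simeq\log(1/v_j)$. Choose $v_1,v_2,\dots$ successively so that the ratio of these two quantities is small.

By Vitali's theorem, finitely many disjoint homothetic copies of $B_j$ cover as much of the unit square as we like. Repeating them periodically gives $\nu^j$.

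Let $\tilde\nu^j$ be obtained from $\nu^j$ by setting the coefficient to $0$ on the caps and cones. For large $N$, it is close to $t_j$ in $L^1$, so $[\tilde\nu_t^j]$ is close to $t_j$. The dilatation on the caps and cones depends on $v_j$ but not on $N$, and their share of the area tends to $0$ as $N\to\infty$. So for $N$ large, $[\nu_t^j]$ is also close to $t_j$.

Thus $\Theta(t)=([\nu^1_t],\dots,[\nu^m_t])$ is as close as we like to the identity on $s''\mathbb D^m$. By Cauchy's estimates, $t\mapsto w+t-\Theta(t)$ is a contraction of $s'\overline{\mathbb D}{}^m$ for each $w\in P$. Its fixed point is $t(w)$. ∎

Fix these beads, and use $w\in P$ as the parameter from now on. Let $\mathcal L$ be the closure, under locally uniform convergence on $P$, of the set of functions $\mathcal H([\nu_w])$ given by all arrangements. These functions take values in a fixed compact subset of the right half-plane.

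**Lemma 5.3.** *The set $\mathcal L$ is convex and contains each $\mathcal H(w_j)$. Furthermore:*

*(a) If $\mathcal H(g)\in\mathcal L$, and $T$ is holomorphic on $\mathbb D$ with $\operatorname{Re}T>0$ and $T(0)=1$, then $T\circ g\in\mathcal L$.*

*(b) If $\sum_{J\ne0}|c_J|\le1$, the sum being over multi-indices, then $1+\sum_{J\ne0}c_Jw^J\in\mathcal L$.*

*Proof.* The functions $\mathcal H(w_j)$ lie in $\mathcal L$ by Lemma 5.2.

For convexity, take two arrangements with functions $H_1,H_2$, and let $0<\theta<1$. Shrink both by a factor $\epsilon$. Keep the beads of the first that lie in $(0,1)\times(0,\theta)$ and those of the second that lie in $(0,1)\times(\theta,1)$, and repeat periodically. Fix $w$ and let $\epsilon\to0$. By Lemma 5.1, every limit of the normalized solutions has coefficient $\mathcal H^{-1}(H_1(w))$ in the lower layers and $\mathcal H^{-1}(H_2(w))$ in the upper ones. By (2.1) and (5.1), the functions of the new arrangements converge to $\theta H_1+(1-\theta)H_2$. The convergence is locally uniform by Montel's theorem.

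Rotating an arrangement through an angle $\theta/2$ multiplies $[\nu_w]$ by $e^{i\theta}$. So $\mathcal H(g)\in\mathcal L$ implies $\mathcal H(e^{i\theta}g)\in\mathcal L$. Herglotz's formula writes $T(z)$ as the average of $\mathcal H(e^{i\theta}z)$ against a probability measure. This proves (a).

Since $\mathcal H(-g)=1/\mathcal H(g)$, the set $\mathcal L$ is closed under reciprocals. If $H_1=\mathcal H(g_1)$ and $H_2=\mathcal H(g_2)$ lie in $\mathcal L$, then so does
$$\mathcal H(g_1g_2)=\frac12\Big(\frac{H_1+H_2^{-1}}2\Big)^{-1}+\frac12\Big(\frac{H_2+H_1^{-1}}2\Big)^{-1}.$$
Hence $\mathcal H(w^J)\in\mathcal L$ for all $J\ne0$. By (a), $1+cw^J\in\mathcal L$ for $|c|\le1$. Taking convex combinations and limits gives (b). ∎

## 6. The main construction

**Proposition 6.1.** *Let $\mathcal G$ be a nonempty collection of functions $g$ on $P$ of the form*
$$\mathcal H(g)=\alpha H+i\beta,\qquad H\in\mathcal L,\quad\alpha>0,\quad\beta\in\mathbb R,$$
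*with $\alpha$, $1/\alpha$ and $|\beta|$ uniformly bounded. Then there is a holomorphic family $f_w$ in $\mathcal S_{m+2}$ over $P$, with singular values $0$, $1$ and $\psi_{t(w)}(v_j)^2$, such that*
$$1/\rho(f_w)=1+\inf_{\mathcal G}\operatorname{Re}g(w),\qquad1/\underline\rho(f_w)=1+\sup_{\mathcal G}\operatorname{Re}g(w).$$

*Proof.* We work in the coordinate $\zeta=\xi+i\eta=\log z$, and areas refer to this coordinate. Put $Q=(0,1)\times(\pi/2,3\pi/2)$ and $\epsilon_n=\epsilon_0/n$, where $\epsilon_0$ is fixed in Step 3.

**Step 1: the patterns.** Let $(g_n)$ list a countable dense subset of $\mathcal G$, with each member repeated infinitely often.

Pulling a coefficient back by $\xi+i\eta\mapsto\xi-\beta\eta+i\alpha\eta$ changes $\mathcal H([\nu])$ into $\alpha\mathcal H([\nu])+i\beta$. So there are periodic coefficients $\nu_{n,w}$, each a pullback of an arrangement, with
$$[\nu_{n,w}]-g_n(w)\to0\qquad\text{for every }w\in P.$$
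Their dilatations are uniformly bounded. Off the beads, $\nu_{n,w}$ is a constant $\kappa_n$ independent of $w$. After shrinking, we may assume that:

- the solution for $\nu_{n,w}$ is within $\epsilon_n$ of its linear part, for all $w$;
- the beads have diameter at most $\epsilon_n$;
- every point of $\overline Q$ is within $\epsilon_n$ of a bead contained in $Q$.

Keep only the beads contained in $Q$. Join them in a row by disjoint smooth arcs in $Q$, which continue the axes of the cones at the tips. The row starts at the midpoint of the left side of $Q$, ends at the midpoint of the right side, and is horizontal near both points. This is the $n$th *pattern*.

Given integers $0=k_1<k_2<\cdots$, with gaps of at least $10$, place the $n$th pattern in each block $Q+k$ with $k_n\le k<k_{n+1}$. These blocks form *stage $n$*.

In the unit disk of the $z$-plane, place a fixed quasiconformal image of an initial piece of a chain. We require that it have a branch point over each $v_j$, that its tree pass through $0$, and that it end in a cone. Join the tip of this cone to the first pattern through $z=-1$.

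**Step 2: the necks.** We now thicken each joining arc to a neck. Let $\gamma(s)$, parametrized by arclength, run from the base of one cone along its axis, then along the arc, and then along the next axis to its base. For small $\delta$, let $\omega(s)=\delta$ between the tips. On each axis let $\omega(s)$ be the larger of $\delta$ and the distance to the tip. Consider the map
$$x+iy\longmapsto\gamma(s)+y\,\omega(s)\,\mathbf n(s),\qquad dx=\frac{ds}{\omega(s)},\quad|y|\le3.$$

Here $\mathbf n$ is a smooth vector field along $\gamma$. On each axis it is the constant vector for which this formula reproduces the cone map wherever $\omega>\delta$. It is vertical near the points where $\gamma$ passes between blocks. Since $\alpha,1/\alpha,|\beta|$ are bounded, we can keep $|\mathbf n|\simeq1$ and keep $\mathbf n$ uniformly and positively transversal to $\gamma$.

As $|\omega'|\le1$, for small $\delta$ this is an embedding of a rectangle whose dilatation is bounded independently of the arc. The length $\int ds/\omega$ is continuous in $\delta$ and tends to infinity as $\delta\to0$, so we can make it an integer.

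Choose the values of $\delta$, depending only on the patterns involved, so that the necks are disjoint and very thin. In each block of stage $n$, the parts of the necks and cones that we have added or altered should have area at most $\epsilon_n$. The beads and necks now give a proper embedding $e$ of a single chain in the $z$-plane.

Let $\Omega=\mathbb C\setminus e(\{y\le2\})$. Give $\Omega$ the coefficient of $e^{-1}$ on $e(\{2<y\le3\})$, the coefficient $\kappa_n$ on the rest of each block of stage $n$, and $0$ elsewhere. Let $\tau:\Omega\to\mathbb H$ be a solution that fixes $\infty$ and vanishes at a boundary point in the initial piece. Both $e$ and $\tau$ are $K$-quasiconformal, with $K$ independent of $\epsilon_0$ and of the $k_n$.

**Step 3: growth of the model.** Lift $\Omega$ to the $\zeta$-plane so that it contains the half-strip $\{\xi>0,\ |\eta|\le\pi/2\}$. For $\xi>0$, its boundary consists of one curve in the band $\pi/2<\eta<3\pi/2$, where $\arg\tau=\pi$, and one in the band $-3\pi/2<\eta<-\pi/2$, where $\arg\tau=0$.

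In stage $n$, each point of the lines $\eta=\pm\pi/2$ is within $2\epsilon_n$ of the nearer curve. Straighten the coefficient of $\tau$, and apply Beurling's estimate for harmonic measure together with Hölder continuity. This shows that on these lines, for $\xi\ge2$, the bounded function
$$\arg\tau-\eta-\pi/2$$
is $O(\epsilon_n^{1/(2K)})$. The function is harmonic in the half-strip, so it tends to $0$ there as $\xi\to\infty$. Hence $\frac d{d\xi}\log\tau(e^\xi)\to1$, and
$$\log\operatorname{Im}\tau(e^\xi)=\xi+o(\xi).\tag{6.1}$$

Fix $\epsilon_0$ small in terms of $K$. The same estimate then gives $|\frac d{d\xi}\log\tau(e^\xi)-1|\le\frac12$ and $|\arg\tau(e^\xi)-\pi/2|\le\frac12$ for $\xi$ at least an absolute constant $\xi_0$. Normalize $|\tau(e^{\xi_0})|=1$. Then
$$\operatorname{Im}\tau(e^\xi)\ge c\,e^{\xi/2}\qquad(\xi\ge\xi_0),\tag{6.2}$$
with $c$ independent of the $k_n$.

Let $k\ge4$ belong to stage $n$. Each line $\xi=k'$, with $k'$ a positive integer, meets the lifted domain in a single crosscut. So the part of the domain with $|\xi-k|<3$ is connected. Its points with $|\xi-k|\le2$ outside $e(\{y<\frac52\})$ form a compact subset.

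Up to translation there are only finitely many such pairs of sets for each $n$, and they do not depend on the numbers $k_i$. So the compact subsets have hyperbolic diameter bounded in terms of $n$. Since $\tau$ is $K$-quasiconformal, on these sets we have
$$C_n^{-1}\le\frac{\operatorname{Im}\tau(z)}{\operatorname{Im}\tau(e^k)}\le C_n,\tag{6.3}$$
where $C_n$ does not depend on the $k_i$. By (4.2) and (6.2), $h'\ge c'e^{k/2}/C_n$ on the part of the chain in block $k$.

Now choose the $k_n$, for $n\ge2$, so large that:

- $k_n\ge nk_{n-1}$ and $\log C_n\le k_n/n$;
- the layer $Z$ of Lemma 4.1 has area at most $\epsilon_n$ in each block of stage $n$.

Then $h'(x)\to\infty$ as $|x|\to\infty$. Multiply $\tau$ by a constant so that $h'\ge4A^2$ everywhere; this only makes $Z$ thinner. Let $F$ be the map given by Lemma 4.1.

Parts (a) and (b) of that lemma, with (4.2) and (6.3), give
$$\operatorname{Im}\tau(e^k)\le\log M(e^k,F)\le C\,C_n\operatorname{Im}\tau(e^k)$$
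for large $k$. By (6.1) and monotonicity,
$$\log\log M(r,F)=(1+o(1))\log r.\tag{6.4}$$

**Step 4: the deformation.** Let $\mu_w$ be the coefficient of $\psi_{t(w)}\circ F$, and let $\phi_w$ be its solution fixing $0$ and $1$. Both depend holomorphically on $w$. Define
$$f_w=\big(\psi_{t(w)}\circ F\circ\phi_w^{-1}\big)^2.$$
Since $\psi_t$ is odd, $\psi_t(z)^2=\hat\psi_t(z^2)$ for a quasiconformal map $\hat\psi_t$ that is holomorphic in $t$. So the entire functions $f_w$ form a holomorphic family. By Lemma 4.1(c), their singular values are among $0$, $1$ and $\psi_{t(w)}(v_j)^2$. These $m+2$ numbers are distinct, and each is a critical value.

Fix $w$, and let $\Phi$ be a lift of $\phi_w$ to the $\zeta$-plane. By Lemma 4.1(a), its coefficient vanishes on the half-strip $\{\xi>0,\ |\eta|<\pi/2\}$. In a block $Q+k$ of stage $n\ge2$, it equals $\nu_{n,w}(\zeta-k)$ outside a set of area $O(\epsilon_n)$. The exceptional set consists of the discarded beads, the modifications of Step 2, and the layer $Z$.

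Write $n(k)$ for the stage of $k$. We claim that
$$\Phi(k+1)-\Phi(k)-\big(1+g_{n(k)}(w)\big)\to0\tag{6.5}$$
when the distance from $k>0$ to the set $\{k_n\}$ tends to infinity.

Take any such sequence of integers $k$. Pass to a subsequence along which $g_{n(k)}(w)$ tends to a limit $g$, and $\Phi(k+\zeta)-\Phi(k)$ tends to a quasiconformal map. By Lemma 5.1 and Step 1, the limit map has coefficient $0$ for $|\eta|<\pi/2$ and coefficient $g$ for $\pi/2<\eta<3\pi/2$. It fixes $0$ and commutes with translation by $2\pi i$. It is therefore the solution found in Section 2, and (2.2) proves (6.5).

All the increments of $\Phi$ are bounded, by compactness. The integers within any fixed distance of $\{k_n\}$ have density zero. Summing (6.5) therefore gives
$$\frac{\log|\phi_w(e^k)|}k=1+\frac1k\sum_{i=0}^{k-1}\operatorname{Re}g_{n(i)}(w)+o(1).$$
The average lies between the infimum and the supremum of $\operatorname{Re}g(w)$ over $\mathcal G$. At $k=k_{n+1}$ it equals $\operatorname{Re}g_n(w)+o(1)$. So its lower and upper limits are that infimum and that supremum. The proposition now follows from (6.4) and Lemma 3.1. ∎

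## 7. Admissible functions are orders

*Proof of Theorem 1.1.* The first assertion is Proposition 3.2. For the converse, we may replace $\mathcal G$ by its closure, which is compact.

If $\rho$ takes the value $\infty$, then $\mathcal G$ contains the constant $-1$ and $\rho\equiv\infty$. If it takes the value $\frac12$, then $\mathcal G=\{1\}$ and $\rho\equiv\frac12$. The constant families $\sin(e^z)$ and $(2+\cos\sqrt z)^2$, both in $\mathcal S_3$, settle these cases. So assume $\frac12<\rho<\infty$.

We first reduce to the case where $\mathcal G$ is bounded by a constant less than $1$. If it already is, we leave it unchanged. Otherwise choose a Stein domain $\Lambda_1$ with $\Lambda'\Subset\Lambda_1\Subset\Lambda$, and take a disk if $\Lambda$ is a disk. On $\overline{\Lambda_1}$ we have $|1/\rho-1|\le b$ for some $b<1$.

Keep only those $g$ that attain the infimum in (1.1) somewhere on $\overline{\Lambda_1}$. Any unimodular constant $c$ among them has $|\operatorname{Re}c|\le b$. If $|g-c|<(1-b)/2$ on $\overline{\Lambda_1}$ for such a $c$, replace $g$ by $g-i\operatorname{Im}c$. This has the same real part and is bounded by $(1+b)/2$ on $\overline{\Lambda_1}$. The remaining functions form a compact set with no unimodular constants, so on $\overline{\Lambda_1}$ they too are uniformly bounded by a constant less than $1$. Replace $\Lambda$ by $\Lambda_1$.

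Fix $\lambda_0\in\Lambda$, and write
$$\mathcal H(g)=\alpha_gH_g+i\beta_g,\qquad H_g(\lambda_0)=1.$$
The numbers $\alpha_g$, $1/\alpha_g$ and $|\beta_g|$ are bounded, and the functions $H_g$ take values in one compact subset of the right half-plane.

If $\Lambda$ is a disk, we may assume $\Lambda=\mathbb D$, $\lambda_0=0$ and $\Lambda'\subset s\mathbb D$ with $s<1$. Take $m=1$ and $w=\lambda$. Each $H_g$ lies in $\mathcal L$ by Lemma 5.3(a), and Proposition 6.1 gives the required family in $\mathcal S_3$.

In general, embed $\Lambda$ as a closed submanifold of some $\mathbb C^d$, with $\lambda_0=0$ and $\Lambda'\subset\frac12\mathbb D^d$. Every holomorphic function on $\Lambda$ extends to an entire function on $\mathbb C^d$ (see [11] for both facts). By the open mapping theorem, there are a compact set $X\subset\Lambda$ and a constant $C$ with the following property. Each holomorphic $q$ on $\Lambda$ with $q(0)=0$ can be written as
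$$q(\lambda)=\sum_{J\ne0}c_J\lambda^J,\qquad\sum|c_J|\le C\max_X|q|.$$

Choose $\epsilon>0$ with $\operatorname{Re}H_g\ge2\epsilon$ for all $g$. By Montel's theorem there are finitely many of these functions, say $H_1,\dots,H_l$, such that each $H_g$ is within $\epsilon/C$ of some $H_i$ on $X$. Then
$$H_g=(1-\epsilon)\,\frac{H_i-\epsilon}{1-\epsilon}+\epsilon\Big(1+\frac{H_g-H_i}\epsilon\Big).\tag{7.1}$$

Put $m=d+l$, and define $w(\lambda)$ by
$$w_j=\lambda_j\quad(j\le d),\qquad\mathcal H(w_{d+i})=\frac{H_i-\epsilon}{1-\epsilon}\quad(i\le l).$$
This maps $\Lambda'$ into $P=s\mathbb D^m$ for some $s<1$. By Lemma 5.3(b) and convexity, the right side of (7.1) is a member of $\mathcal L$ evaluated at $w(\lambda)$. Apply Proposition 6.1 to these members, with the numbers $\alpha_g,\beta_g$. The family $f_{w(\lambda)}$ has the required order.

In both cases the proposition also gives the formula for the lower order stated after Theorem 1.1. ∎

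*Proof of Theorem 1.2.* Condition 2 implies condition 1 by Proposition 3.2.

Assume condition 1. On a small polydisk, write each pluriharmonic function as $1+\operatorname{Re}g$, with $g$ holomorphic and $g(0)$ real. These functions $g$ are locally uniformly bounded, hence equicontinuous. So near $0$, the infimum is unchanged if we keep only those with $g(0)$ close to $u(0)-1\in(-1,1)$. For these,
$$\mathcal H(g)=\alpha_g\Big(1+\sum_{J\ne0}c_J\lambda^J\Big),$$
with $\alpha_g$ in a compact subset of $(0,\infty)$. Cauchy's estimates give a single $\delta>0$ such that $\sum|c_J|\delta^{|J|}\le1$ for all these $g$.

Take $m=n-2$ and $w=\lambda/\delta$, and apply Lemma 5.3(b) and Proposition 6.1. We obtain a family in $\mathcal S_n$ with $1/\rho(f_\lambda)=u(\lambda)$ near $0$. Its variable singular values $\psi_{t(w)}(v_j)^2$ are local coordinates by (5.2) and Lemma 5.2. ∎
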